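\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{NB}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title{Generalised Killing spinors and Einstein hypersurfaces}
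\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed Einstein manifold of positive scalar curvature and even dimension $n\neq 6$ carries a generalised Killing spinor only if it is a round sphere and the spinor is Killing. This settles the Goldberg-type problem of Moroianu and Semmelmann in all even dimensions. Positive Ricci curvature alone already forces the manifold to be homeomorphic to a sphere. We also prove that closed Einstein hypersurfaces of positive scalar curvature in Ricci-flat products, and in hyperk\"ahler manifolds of dimension at least $8$, are totally umbilical. Irreducible Calabi--Yau holonomy is the only case of the problem left open.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the field equation
\begin{equation}\label{gks}
\nabla_X\phi\ =\ S(X)\cdot\phi,\qquad S\ \text{symmetric},
\end{equation}
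for a unit spinor $\phi$ on a closed Einstein manifold. Its solutions are called generalised Killing spinors. They arise by restricting parallel spinors to hypersurfaces \cite{BGM05}, and in the analytic category all of them arise that way \cite{AMM13}. Ordinary Killing spinors are the solutions for which $S$ is a constant multiple of the identity.

Prompted by the Goldberg conjecture, Moroianu and Semmelmann asked whether an Einstein metric of positive scalar curvature forces a solution of \eqref{gks} to be Killing \cite{MS14a}. They proved that it does in dimension $4$. It does not in dimensions $3$, $6$ and $7$, as shown by $S^3$ \cite{MS14a}, by $\mathbb{CP}^3$ (see \cite[Sect.~3]{ACFH15}) and by $3$-Sasakian $7$-manifolds \cite{AF10}. Above dimension $4$, the positive answers we know of concern round spheres: $S^5$ \cite{MS14a}, $S^8$, and other spheres under additional assumptions on the spinor \cite{MS14b}.

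Theorem \ref{thm:even} answers the question in every even dimension. For $n\neq6$ the spinor is Killing and the manifold is a round sphere. For Killing spinors the latter conclusion is B\"ar's \cite{Bar93}, and Theorem \ref{thm:sphere} shows that its topological content needs neither the Killing nor the Einstein equation: positive Ricci curvature suffices. In arbitrary dimension, Theorem \ref{thm:class} confines non-Killing solutions to four holonomy types. Three of these account for the examples above. Finally, Theorem \ref{thm:neg} rules out negative scalar curvature in dimensions $4$ and $8$.

The starting point is the spinorial Gauss formula, also used by Agricola, Chiossi, Friedrich and H\"oll \cite{ACFH15}. There a unit spinor is treated as a $G$-structure whose torsion is stored in an \emph{intrinsic endomorphism} $S$. One passes from dimension $6$ to dimension $7$ by keeping the spinor and correcting $S$ by the Weingarten map. We carry out a similar passage in any dimension, with $2S$ itself as Weingarten map, so that the corrected torsion is zero. The outcome is a bundle of rank $n+1$ with special holonomy. On an Einstein manifold part of its curvature is a quadratic polynomial in $S$, and the holonomy then imposes algebraic conditions on $S$.

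\bigbreak
Section \ref{sec:data} builds this bundle and lists its possible holonomy algebras. No ambient manifold, and hence no analyticity, is required. Section \ref{sec:alg} contains the pointwise consequences of the Einstein equation. Reducible holonomy is studied in section \ref{sec:red} by means of an angle function, and hyperk\"ahler holonomy in section \ref{sec:hk} by means of an integral formula. These results are put together in section \ref{sec:class}, and section \ref{sec:neg} deals with negative scalar curvature.

In odd dimensions our answer is incomplete. We do not decide whether non-Killing solutions exist whose holonomy algebra is exactly $\su(m)$ with $m\geq3$.

\section{Hypersurface data}\label{sec:data}

Throughout, $(M^n,g)$ is a connected Riemannian spin manifold with $n\geq3$, and $\Sigma$ is its real or complex spinor bundle, endowed with the real scalar product. We fix a unit solution $\phi$ of \eqref{gks} and put
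\[
W:=2S,\qquad H:=\tr W .
\]
Our curvature conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,U)=\lan R(X,Y)Z,U\ran$, so that $R(X,Y,Y,X)$ is the sectional curvature of an orthonormal pair.

\subsection{Ambient curvature}
Let $V:=TM\oplus\R\nu$, where $\nu$ is a unit vector orthogonal to $TM$, and let $\pi$ be the orthogonal projection onto $TM$. Endomorphisms of $TM$ are extended to $V$ by zero on $\nu$. The formulas
\[
\bar\nabla_XY=\nabla_XY-\lan WX,Y\ran\nu,\qquad \bar\nabla_X\nu=WX
\]
define a metric connection on $V$. The bundle $\Sigma\oplus\Sigma$ is a Clifford module for $V$ under
\[
X\cdot(\psi_1,\psi_2)=(X\cdot\psi_2,X\cdot\psi_1),\qquad \nu\cdot(\psi_1,\psi_2)=(-\psi_2,\psi_1),
\]
and $\bar\nabla$ lifts to it as $\bar\nabla_X=\nabla_X+\frac12\nu\cdot WX\cdot$. Equation \eqref{gks} says exactly that $\Phi:=(\phi,0)$ is $\bar\nabla$-parallel. This is the spinorial Gauss formula \cite{BGM05}, \cite[Sect.~5]{ACFH15}, read backwards.

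For vectors tangent to $M$ the curvature of $\bar\nabla$ is
\begin{align}
\bar R(X,Y,Z,U)&=R(X,Y,Z,U)-\lan WY,Z\ran\lan WX,U\ran+\lan WX,Z\ran\lan WY,U\ran,\label{gauss}\\
\bar R(X,Y)\nu&=(\nabla_XW)Y-(\nabla_YW)X.\label{codazzi}
\end{align}
As $W$ is symmetric, these components satisfy the first Bianchi identity. To obtain an algebraic curvature tensor on $V$ it remains to prescribe the components containing $\nu$ twice.

\begin{dfn}
The \emph{ambient curvature} of $\phi$ is the algebraic curvature tensor $\bar R$ on $V$ determined by \eqref{gauss}, \eqref{codazzi} and
\begin{equation}\label{E}
\bar R(X,\nu,\nu,Y)=\lan EX,Y\ran,\qquad E:=HW-W^2-\Ric .
\end{equation}
\end{dfn}

If $M$ is a hypersurface of a Ricci-flat manifold with Weingarten map $W$, then $\bar R$ is the curvature of that manifold along $M$.

\begin{lem}\label{lem:ricflat}
The tensor $\bar R$ is Ricci-flat, and $\bar R(A,B)\Phi=0$ for all $A,B\in V$. In particular
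\begin{equation}\label{scal}
H^2-|W|^2=\Scal .
\end{equation}
\end{lem}
\begin{proof}
For an orthonormal basis $e_a$ of $V$, the Bianchi identity gives the standard formula
\[
\sum_a e_a\cdot\bar R(e_a,A)\Phi=\tfrac12\overline{\Ric}(A)\cdot\Phi .
\]
By \eqref{gauss} and \eqref{E} we have $\overline{\Ric}(X)=c(X)\nu$ for $X\in TM$ and some $1$-form $c$. Since $\Phi$ is parallel, $\bar R(X,Y)\Phi=0$ for $X,Y\in TM$. So the formula with $A=X$ reduces to $\bar R(\nu,X)\Phi=\frac12c(X)\Phi$. The left-hand side is orthogonal to $\Phi$, hence both sides vanish. Taking $A=\nu$ now yields $\overline{\Ric}(\nu)=0$. Identity \eqref{scal} is $\tr E=\overline{\Ric}(\nu,\nu)=0$.
\end{proof}

\subsection{Holonomy types}
By an \emph{invariant splitting} we mean an orthogonal decomposition $V=V_1\oplus V_2$ into non-zero $\bar\nabla$-parallel subbundles preserved by every $\bar R(A,B)$. The Bianchi identity then shows that $\bar R$ is the direct sum of its restrictions to $V_1$ and $V_2$. Both restrictions are therefore Ricci-flat.

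\begin{dfn}
Lift everything to the universal cover of $M$. The \emph{holonomy algebra} of $\phi$ is the Lie algebra $\g\subset\so(n+1)$ generated by all endomorphisms $\bar R(A,B)$, $A,B\in V$, transported by $\bar\nabla$ to a base point along arbitrary paths.
\end{dfn}

By the Ambrose--Singer theorem $\g$ contains the holonomy algebra of $\bar\nabla$. Thus $\g$-invariant subspaces and tensors extend to parallel ones on the universal cover. In particular, a reducible $\g$ gives an invariant splitting there.

\begin{prop}\label{prop:hol}
There are decompositions $\R^{n+1}=U_0\oplus U_1\oplus\dots\oplus U_r$ and $\g=\mathfrak h_1\oplus\dots\oplus\mathfrak h_r$ such that $\mathfrak h_i$ acts irreducibly on $U_i$ and trivially on the other summands. Each pair $(\mathfrak h_i,U_i)$ is one of the following:
\begin{center}
\begin{tabular}{c||c|c|c|c}
$\mathfrak h_i$ & $\su(m),\ m\geq3$ & $\syp(k),\ k\geq1$ & $\g_2$ & $\spin(7)$\\ \hline
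$\dim U_i$ & $2m$ & $4k$ & $7$ & $8$
\end{tabular}
\end{center}
\end{prop}
\begin{proof}
Let $U_0$ be the space of vectors annihilated by $\g$, and split its complement orthogonally into irreducible summands. By the Bianchi identity each transported curvature tensor is the direct sum of its restrictions to the $U_i$. Hence $\g$ splits as stated, and $\mathfrak h_i$ is generated by the values of Ricci-flat algebraic curvature tensors on $U_i$.

We now use the Berger--Simons theorem in its algebraic form (\cite{Ber55,Sim62}, see also \cite[Ch.~10]{Bes87}). It says that an irreducible subalgebra of $\so(d)$ generated by the values of Ricci-flat algebraic curvature tensors is either $\so(d)$ or one of those in the table. By Lemma \ref{lem:ricflat} the algebra $\g$ annihilates $\Phi$. This excludes $\so(d)$, because $e_1\cdot e_2$ is invertible.
\end{proof}

\section{Einstein linear algebra}\label{sec:alg}

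If $\Scal>0$, then $H$ has no zeros by \eqref{scal}. Replacing $\nu$ by $-\nu$ changes the sign of $W$ and leaves $V$, $\bar\nabla$ and $\bar R$ unchanged. So we shall assume $H>0$ whenever $\Scal>0$.

\begin{nota}\label{nota}
Einstein metrics of positive scalar curvature are scaled so that $\Ric=\lambda g$ with $\lambda=n-1$. Then $E=HW-W^2-\lambda\pi$. We write
\[
z^2-Hz+\lambda=(z-\mu)(z-\sigma),\qquad \mu\leq\sigma .
\]
\end{nota}

\begin{lem}\label{lem:mu}
The roots $\mu,\sigma$ are smooth real functions with $0<\mu\leq1$. Moreover, $\mu=1$ exactly at the points where $W=\Id$.
\end{lem}
\begin{proof}
From \eqref{scal} and $|W|^2\geq H^2/n$ we get $H\geq n$, with equality only if $W=\Id$. So the discriminant is at least $(n-2)^2>0$, and the polynomial takes the value $n-H\leq0$ at $z=1$. If $H=n$ its roots are $1$ and $n-1$.
\end{proof}

To prove that $\phi$ is a Killing spinor we must therefore show that $\mu\equiv1$. Special holonomy will provide vectors in the kernel of $E$, and subspaces $L\subset V$ on which the partial trace $\tr_LE$ vanishes. The next lemma turns both into information on $W$.

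\begin{lem}\label{lem:alg}
Let $X\in TM$, and let $L\subset V$ be a subspace.
\begin{enumerate}
\item If $EX=0$, then $WX=\mu X$.
\item If $\tr_LE=0$, then $\tr_LW\geq\mu\,\tr_L\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
On $TM$ we have $E=-(W-\mu)(W-\sigma)$, so for (1) it suffices to show that $\sigma$ is not an eigenvalue of $W$. If it were, \eqref{scal} would give
\[
n\lambda=(\mu+\sigma)^2-|W|^2\leq\mu^2+2\lambda .
\]
This implies $(n-2)(n-1)\leq1$, which is false.

For (2) let $\Pi$ be the orthogonal projection onto $L$, and put $t=\tr_LW$ and $d=\tr_L\pi$. We may assume $d>0$. The hypothesis reads $|W\Pi|^2=Ht-\lambda d$. By the Cauchy--Schwarz inequality, $t^2=\lan W\Pi,\pi\Pi\ran^2\leq d\,|W\Pi|^2$. Hence $z=t/d$ satisfies $z^2-Hz+\lambda\leq0$, and so $z\geq\mu$.
\end{proof}

\section{Reducible geometry}\label{sec:red}

In this section $M$ is closed. Given an invariant splitting $V=V_1\oplus V_2$, we denote the ranks by $p+1$ and $q+1$, so that $p+q=n-1$.

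\subsection{The angle function}
Let $P$ be the orthogonal projection onto $V_1$, and set
\[
f:=|P\nu|^2,\qquad \eta:=P\nu-f\nu\in TM,\qquad M_1:=f^{-1}(1),\qquad M_2:=f^{-1}(0).
\]
Thus $M_i$ is the set where $\nu\in V_i$. We have
\begin{equation}\label{df}
|\eta|^2=f(1-f),\qquad \operatorname{grad}f=2W\eta .
\end{equation}
A function and a vector field of this kind, built from the chiral parts of $\phi$, appear in \cite{MS14a,MS14b}.

\begin{lem}\label{lem:angle}
Suppose the Ricci tensor of $M$ is positive or negative definite.
\begin{enumerate}
\item $E\eta=0$. Moreover $E$ vanishes on $V_2$ along $M_1$, and on $V_1$ along $M_2$.
\item The critical set of $f$ is $M_1\cup M_2$.
\item The sections $\nu-P\nu$ of $V_2$ and $P\nu$ of $V_1$ are transverse to the zero section. Their zero sets $M_1$ and $M_2$ are non-empty, of dimensions $p$ and $q$.
\item If $\Ric>0$, then $\lan W\cdot\,,\cdot\ran$ is positive definite on $V_1$ along $M_2$.
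\end{enumerate}
\end{lem}
\begin{proof}
As $\bar R$ is a direct sum, $\bar R(\eta,\nu)=\bar R(P\nu,\nu-P\nu)=0$. Likewise $\bar R(X,\nu)=0$ when $X$ and $\nu$ lie in different summands. This proves (1).

If $X\in TM$ is non-zero and $EX=0$, then by \eqref{E}
\[
H\lan WX,X\ran=|WX|^2+\Ric(X,X).
\]
Hence $WX\neq0$, and $\lan WX,X\ran>0$ if $\Ric>0$. Together with (1) and \eqref{df} this gives (2) and (4).

The derivative of $P\nu$ along $M_2$ is $PW\colon TM\to V_1$. Its adjoint $W|_{V_1}$ is injective, so it is onto. The same argument applies to $\nu-P\nu$. In particular $M_1$ and $M_2$ have positive codimension, so by (2) the function $f$ is not constant. Its maximum and minimum must then be $1$ and $0$.
\end{proof}

\subsection{A sphere theorem}
The Einstein equation plays no role in the next result.

\begin{thm}\label{thm:sphere}
Let $M^n$ be a closed spin manifold of positive Ricci curvature and even dimension $n\geq4$, $n\neq6$. If $M$ carries a generalised Killing spinor, it is homeomorphic to $S^n$.
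\end{thm}
\begin{proof}
The universal cover is closed by Myers' theorem. By the Lefschetz theorem, every orientation-preserving homeomorphism of an even-dimensional sphere has a fixed point. So we may assume that $M$ is simply connected. We distinguish two cases in Proposition \ref{prop:hol}.

Suppose $U_0\neq0$. Take $V_2=\R e$, with $e$ a parallel unit section of $U_0$, and put $h=\lan\nu,e\ran$. Then $f=1-h^2$ and $\operatorname{grad}h=We$. By Lemma \ref{lem:angle}, the critical points of $h$ are the finitely many points where $h=\pm1$, and they are non-degenerate extrema. A Morse function on a connected manifold of dimension at least $2$ which has only extrema has exactly two of them. Reeb's theorem \cite[Thm.~4.1]{Mil63} finishes this case.

Suppose $U_0=0$. Since $n+1$ is odd, some $U_i$ has dimension $7$, and we take it as $V_2$. Since $n\neq 6$ there is a further summand. Thus $q=6$ and $p\geq3$. By Lemma \ref{lem:angle}, $f$ is a Morse--Bott function. So the level set $L=f^{-1}(\frac12)$ is a sphere bundle in two ways,
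\[
S^6\longrightarrow L\xrightarrow{\ \rho_1\ }M_1,\qquad S^p\longrightarrow L\xrightarrow{\ \rho_2\ }M_2,
\]
and $M$ is the double mapping cylinder of $\rho_1$ and $\rho_2$. Each $M_i$ is a deformation retract of the complement of the other, and both have codimension at least $4$. Hence both are connected and simply connected.

Over $M\setminus M_1$ consider the rank-$6$ bundle $T_2=V_2\cap TM$. Along $M_2$ it is complementary to $V_1$ in $TM$. So is $TM_2=\ker PW$, by Lemma \ref{lem:angle}(4). It follows that $T_2|_L\cong\rho_2^*TM_2$.

On the other hand, $T_2$ is the orthogonal complement in $V_2$ of the section $\nu-P\nu$, which vanishes transversally on $M_1$. On a small normal sphere of $M_1$ it is therefore the pull-back of $TS^6$ by a map of degree $\pm1$. Comparing Euler numbers on a fibre $F\cong S^6$ of $\rho_1$ gives
\[
\deg(\rho_2|_F)\cdot\chi(M_2)=\pm2 .
\]
In particular $M_2$ receives a map of non-zero degree from $S^6$, so it is a rational homology sphere and $\chi(M_2)=2$. The degree is then $\pm1$. Such a map is surjective in homology, so $\rho_2|_F$ is a homotopy equivalence.

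Now $(\rho_1,\rho_2)\colon L\to M_1\times M_2$ is a map of fibrations over $M_1$ and an equivalence on the fibres, hence a homotopy equivalence. Viewing it as a map of fibrations over $M_2$, we find $M_1\simeq S^p$. Therefore $M$ is homotopy equivalent to the join $M_1*M_2\simeq S^n$. As $n\geq10$, Smale's theorem \cite{Sma61} applies.
\end{proof}

\begin{NB}
The statement is sharp in several respects. It fails for nearly K\"ahler $6$-manifolds and for Sasaki--Einstein manifolds. It fails for $\Ric\geq0$, because of $T^2\times S^{n-2}\subset T^2\times\R^{n-1}$. The metric need not be round, since any ellipsoid in $\R^{n+1}$ satisfies the hypotheses.
\end{NB}

\subsection{Einstein metrics}
Let $g$ now be Einstein as in Notation \ref{nota}, with $n\geq3$ arbitrary. On the dense open set $M^\circ=M\setminus(M_1\cup M_2)$ write
\[
\nu=\cos\theta\,\nu_1+\sin\theta\,\nu_2,\qquad N:=-\sin\theta\,\nu_1+\cos\theta\,\nu_2,
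\]
with unit vectors $\nu_i\in V_i$ and $0<\theta<\frac\pi2$. Setting $T_i=V_i\cap TM$, we obtain an orthogonal decomposition
\[
TM^\circ=\R N\oplus T_1\oplus T_2,
\]
in which $T_1$ has rank $p$ and $T_2$ has rank $q$. Put $x:=\tr_{T_1}W$ and $y:=\tr_{T_2}W$.

\begin{lem}\label{lem:mono}
On $M^\circ$ we have $\operatorname{grad}\theta=\mu N$ and $x+y=\sigma$. Furthermore
\[
N(x)=\sigma\tan\theta\,(x-p\mu)\ \geq0,\qquad N(y)=-\sigma\cot\theta\,(y-q\mu)\ \leq0 .
\]
\end{lem}
\begin{proof}
Since $\eta=-\sin\theta\cos\theta\,N$ lies in the kernel of $E$, Lemma \ref{lem:alg}(1) gives $WN=\mu N$. Hence $x+y=H-\mu=\sigma$, and \eqref{df} with $f=\cos^2\theta$ becomes $\operatorname{grad}\theta=\mu N$.

Denote components in $T_i$ by a subscript. Projecting $\bar\nabla_X\nu=WX$ onto $T_1$ and $T_2$ gives $\cos\theta\,\bar\nabla_X\nu_1=(WX)_1$ and $\sin\theta\,\bar\nabla_X\nu_2=(WX)_2$. Therefore
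\begin{equation}\label{nablaN}
\nabla_XN=-\tan\theta\,(WX)_1+\cot\theta\,(WX)_2 .
\end{equation}
As $N$ is normal to the level sets of $\theta$, the tensor $\nabla N$ is symmetric on $T_1\oplus T_2$. For $X\in T_1$ and $Y\in T_2$ this means $(\cot\theta+\tan\theta)\lan WX,Y\ran=0$. So $W$ preserves each $T_i$, and we call the restriction $W_i$.

Let $e_1,\dots,e_p$ be a local orthonormal frame of $T_1$. The restriction of $\bar R$ to $V_1$ is Ricci-flat, so $\sum_i\bar R(e_i,\nu_1,\nu_1,e_i)=0$. Both $\tr_{T_1}E$ and $\sum_i\bar R(N,e_i,\nu,e_i)$ are multiples of this sum, and hence vanish. From the first we get
\[
|W_1|^2=Hx-p\lambda,\qquad x\geq p\mu,
\]
the inequality by Lemma \ref{lem:alg}(2). From the second, using \eqref{codazzi}, \eqref{nablaN} and $WN=\mu N$, we get
\begin{align*}
N(x)&=\sum_i\lan(\nabla_NW)e_i,e_i\ran=\sum_i\lan(\nabla_{e_i}W)N,e_i\ran=\sum_i\lan(\mu-W)\nabla_{e_i}N,e_i\ran\\
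&=\tan\theta\,(|W_1|^2-\mu x)=\sigma\tan\theta\,(x-p\mu).
\end{align*}
The first equality holds because $W$ is symmetric and preserves $T_1$. The computation for $y$ is the same, with $-\cot\theta$ in place of $\tan\theta$.
\end{proof}

\begin{thm}\label{thm:red}
Let $M^n$, $n\geq3$, be a closed Einstein manifold of positive scalar curvature with a generalised Killing spinor $\phi$. If the holonomy algebra of $\phi$ is reducible, then $\phi$ is a Killing spinor.
\end{thm}
\begin{proof}
Pass to the universal cover, which is closed, and choose an invariant splitting. Follow the integral curve of $N$ through a point $m\in M^\circ$. Along it $\theta$ grows at a rate of at least $\min\mu>0$. So the curve converges in finite time to a point $m_2\in M_2$ forwards, and to a point $m_1\in M_1$ backwards.

By Lemmas \ref{lem:angle}(1) and \ref{lem:alg}(1), $W$ acts at $m_2$ as multiplication by $\mu$ on $V_1$. Since $T_1\subset V_1$, the function $x$ tends to $p\,\mu(m_2)\leq p$ along the curve. It is non-decreasing, so $x(m)\leq p$. In the same way $y$ tends to $q\,\mu(m_1)\leq q$ backwards and is non-increasing, so $y(m)\leq q$. Hence at $m$
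\[
\frac{n-1}{\mu}=\sigma=x+y\leq p+q=n-1 .
\]
Thus $\mu=1$ on the dense set $M^\circ$, and $W=\Id$ by Lemma \ref{lem:mu}.
\end{proof}

\section{Hyperk\"ahler geometry}\label{sec:hk}

Suppose $M$ is closed and simply connected, $n=4k-1$ and $\g\subset\syp(k)$. Then $V$ carries parallel orthogonal complex structures $I_1,I_2,I_3=I_1I_2$ that commute with every $\bar R(A,B)$.

\begin{lem}\label{lem:line}
We have $\tr_LE=0$ for every quaternionic line $L\subset V$.
\end{lem}
\begin{proof}
Put $e(X)=\lan EX,X\ran=\bar R(X,\nu,\nu,X)$ for $X\in V$. The usual formula for the bisectional curvature of a K\"ahler curvature tensor reads
\[
e(X)+e(I_1X)=\bar R(\nu,I_1\nu,I_1X,X).
\]
The right-hand side changes sign when $X$ is replaced by $I_2X$. Hence $e(X)+e(I_1X)+e(I_2X)+e(I_3X)=0$.
\end{proof}

The orthogonal projection of $W$ onto the quaternion-linear endomorphisms is
\[
W_{\mathbb H}=\tfrac14\Big(W-\sum_aI_aWI_a\Big).
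\]
It is symmetric, so at each point $V$ is an orthogonal sum of quaternionic eigenlines $L_1,\dots,L_k$ of $W_{\mathbb H}$. Set $t_j:=\tr_{L_j}W$. The eigenvalue on $L_j$ is $t_j/4$, so $\sum t_j=H$, and $\sum t_j^2=4|W_{\mathbb H}|^2$ is a smooth function.

\begin{lem}\label{lem:bochner}
If $\Ric=\lambda g$, then
\[
\int_M\Big(H^2-\sum_jt_j^2-4(k-1)\lambda\Big)=0 .
\]
\end{lem}
\begin{proof}
The unit vector fields $\xi_a=I_a\nu$ satisfy $\nabla\xi_a=\pi I_aW$. They are divergence-free, because $I_a$ is skew and $W$ is symmetric. Bochner's formula therefore gives
\[
0=\int_M\big(\Ric(\xi_a,\xi_a)+\tr(\nabla\xi_a\circ\nabla\xi_a)\big)=\int_M\big(\lambda+\tr(I_aWI_aW)\big).
\]
By \eqref{scal},
\[
\sum_a\tr(I_aWI_aW)=|W|^2-4|W_{\mathbb H}|^2=H^2-n\lambda-\sum_jt_j^2 .
\]
Summing over $a$ and using $n-3=4(k-1)$ proves the claim.
\end{proof}

The point is that Lemma \ref{lem:line} gives this integrand a sign.

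\begin{lem}\label{lem:ineq}
With Notation \ref{nota}, we have at every point
\[
H^2-\sum_jt_j^2-4(k-1)\lambda\ \geq\ (4k-6)\,\lambda\,(1-\mu^2).
\]
\end{lem}
\begin{proof}
Let $c_j$ be the squared length of the projection of $\nu$ onto $L_j$, so that $\sum c_j=1$. Put $d_j=\tr_{L_j}\pi=4-c_j$. Then
\[
d_j\leq4,\qquad \sum d_j=n,\qquad \sum d_j^2=16k-8+\sum c_j^2\leq16k-7 .
\]
By Lemmas \ref{lem:line} and \ref{lem:alg}(2) we can write $t_j=d_j\mu+\varepsilon_j$ with $\varepsilon_j\geq0$. Let $\varepsilon=\sum\varepsilon_j=H-n\mu$. Then
\[
\sum t_j^2\leq(16k-7)\mu^2+8\mu\varepsilon+\varepsilon^2,\qquad H^2=n^2\mu^2+2n\mu\varepsilon+\varepsilon^2 .
\]
Since $\lambda=4k-2$, we have $n^2-16k+7=4(k-1)\lambda$. Since $\mu H=\mu^2+\lambda$, we have $\mu\varepsilon=\lambda(1-\mu^2)$. Therefore
\[
H^2-\sum t_j^2\ \geq\ 4(k-1)\lambda\mu^2+(8k-10)\,\lambda\,(1-\mu^2),
\]
and subtracting $4(k-1)\lambda$ gives the result.
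\end{proof}

\begin{thm}\label{thm:hk}
Let $M^{4k-1}$, $k\geq2$, be a closed Einstein manifold of positive scalar curvature with a generalised Killing spinor $\phi$. If the holonomy algebra of $\phi$ is contained in $\syp(k)$, then $\phi$ is a Killing spinor.
\end{thm}
\begin{proof}
Pass to the universal cover. We have $4k-6>0$ and $0<\mu\leq1$, so Lemmas \ref{lem:bochner} and \ref{lem:ineq} force $\mu\equiv1$.
\end{proof}

\begin{NB}
Once $W=\Id$, the vector fields $\xi_1,\xi_2,\xi_3$ form a $3$-Sasakian structure on the universal cover. For $k=1$ the factor $4k-6$ is negative, in agreement with the non-Killing solutions on $S^3$.
\end{NB}

\section{Classification}\label{sec:class}

Proposition \ref{prop:hol} and Theorems \ref{thm:red} and \ref{thm:hk} together prove the following.

\begin{thm}\label{thm:class}
Let $M^n$, $n\geq3$, be a closed Einstein spin manifold of positive scalar curvature, and let $\phi$ be a generalised Killing spinor that is not Killing. Then the holonomy algebra $\g$ of $\phi$ is irreducible, and $(n,\g)$ is one of the pairs in Table \ref{table}.
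\end{thm}

\begin{table}[h]
\caption{Possible holonomy algebras of non-Killing solutions.}\label{table}
\begin{tabular}{|c|c|l|}
\hline
$n$ & $\g$ & example\\ \hline\hline
$3$ & $\syp(1)$ & round $S^3$ \cite{MS14a}\\ \hline
$6$ & $\g_2$ & $\mathbb{CP}^3$ with the Fubini--Study metric \cite[Sect.~3]{ACFH15}\\ \hline
$7$ & $\spin(7)$ & canonical spinor of the $3$-Sasakian $S^7$ \cite{AF10}\\ \hline
$2m-1\geq5$ & $\su(m)$ & none known\\ \hline
\end{tabular}
\end{table}

For the first two examples the theorem itself determines $\g$. For the third, $\g=\su(4)$ would single out a complex structure $\pm I$ on $V$, and so a line field $\R I\nu$ invariant under $\mathrm{Sp}(2)\mathrm{Sp}(1)$. The isotropy representation $\R^3\oplus\R^4$ contains no invariant line.

Only one even dimension appears in the table, and we arrive at the main result.

\begin{thm}\label{thm:even}
Let $(M^n,g)$ be a closed Einstein spin manifold of positive scalar curvature and even dimension $n\neq6$. If $M$ carries a generalised Killing spinor $\phi$, then $\phi$ is a Killing spinor and $(M,g)$ is a round sphere.
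\end{thm}
\begin{proof}
The case $n=2$ is in \cite{MS14a}. For $n\geq4$, Theorem \ref{thm:class} shows that $\phi$ is a real Killing spinor with non-zero Killing number. By \cite{Bar93}, a complete manifold of even dimension $n\neq6$ with such a spinor is a round sphere.
\end{proof}

\begin{exa}
The spin manifolds $\mathbb{CP}^{2k+1}$ and $\mathbb{HP}^k$ with $k\geq2$, and the Cayley plane, carry no generalised Killing spinor for their symmetric metrics. By Theorem \ref{thm:sphere} they carry none for any metric of positive Ricci curvature. So the example on $\mathbb{CP}^3$ has no analogue on the higher projective spaces.
\end{exa}

The proofs of Theorems \ref{thm:red} and \ref{thm:hk} use the spinor only to know that $\bar R$ is Ricci-flat. For a hypersurface of a Ricci-flat manifold $Z$ we may take $V=TZ|_M$ with the connection and curvature of $Z$, and the same proofs give the next statement. For flat $Z$ it is classical.

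\begin{cor}
Let $Z$ be a Ricci-flat manifold of dimension at least $4$ that is either locally reducible, or hyperk\"ahler of dimension at least $8$. Then every closed immersed Einstein hypersurface of $Z$ with positive scalar curvature is totally umbilical.
\end{cor}

\section{Negative scalar curvature}\label{sec:neg}

When $\Ric=\lambda g$ with $\lambda<0$, the inequalities of section \ref{sec:alg} are no longer available. Lemma \ref{lem:angle} still holds, and if $U_0\neq0$ it supplies a point where $E$ vanishes to second order. At that point one can argue as in the classical theory of Einstein hypersurfaces of Euclidean space.

\begin{lem}\label{lem:local}
Let $\Ric=\lambda g$, and let $e$ be a local parallel section of $V$ annihilated by every $\bar R(A,B)$. If $e=\nu$ at some point, then $\lambda\geq0$.
\end{lem}
\begin{proof}
Put $C(U,X,Y)=\lan(\nabla_UW)X,Y\ran$ and
\[
T(U,X,Y)=C(U,X,Y)-C(X,U,Y)=\bar R(U,X,\nu,Y).
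\]
Inside $\bar R$ we may replace $\nu$ by $\nu-e$, which vanishes at the given point and has derivative $W$. So at that point $T=0$, $E=0$, $\nabla E=0$ and
\begin{equation}\label{jets}
(\nabla_ZT)(U,X,Y)=\bar R(U,X,WZ,Y),\qquad \lan(\nabla^2_{UU}E)X,Y\ran=2\bar R(X,WU,WU,Y).
\end{equation}
All further computations take place at this point.

Assume $\lambda<0$. The roots $\mu,\sigma$ of $z^2-Hz+\lambda$ then have opposite signs. Since $E=0$, we have $TM=K_\mu\oplus K_\sigma$, the sum of the corresponding eigenspaces of $W$. Let $r$ and $s$ be their dimensions. Both are positive, for otherwise $W=w\,\Id$ and $\lambda=(n-1)w^2$.

The differential of $W\mapsto HW-W^2$ is
\[
\ell(B)=(\tr B)W+HB-WB-BW .
\]
With respect to $K_\mu\oplus K_\sigma$ the off-diagonal blocks of $\ell(B)$ vanish, and its diagonal blocks are
\[
\mu(\tr B)\Id+(\sigma-\mu)B_{\mu\mu},\qquad \sigma(\tr B)\Id+(\mu-\sigma)B_{\sigma\sigma}.
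\]
Their traces differ by $\big((r-1)\mu-(s-1)\sigma\big)\tr B$. The coefficient is non-zero because $r+s\geq3$. This has two consequences.
\begin{enumerate}
\item[(a)] If $\ell(B)=0$, then both diagonal blocks of $B$ vanish.
\item[(b)] If both diagonal blocks of $\ell(B)$ are trace-free, so are those of $B$.
\end{enumerate}

We have $\ell(\nabla_UW)=\nabla_UE=0$, so by (a) the tensor $C(U,X,Y)$ vanishes when $X$ and $Y$ lie in the same eigenspace. As $T=0$, the tensor $C$ is totally symmetric, and hence $C=0$. It follows that $\ell(\nabla^2_{UU}W)=\nabla^2_{UU}E$.

Let $X\in K_\mu$ and $Y\in K_\sigma$ be unit vectors. Since $W$ is invertible, the off-diagonal block of the last equation and \eqref{jets} give $\bar R(X,U,U,Y)=0$ for all $U\in TM$. Taking $U=X+Y$ yields
\begin{equation}\label{mixed}
\bar R(X,Y,Y,X)=0 .
\end{equation}
Let $U$ lie in one of the two eigenspaces. By \eqref{mixed}, the form $\bar R(\cdot,U,U,\cdot)$ is trace-free on the other eigenspace. As $\bar R$ is Ricci-flat and $E=0$, it is trace-free on both. By (b), both diagonal blocks of $\nabla^2_{UU}W$ are trace-free.

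Finally, \eqref{jets} and \eqref{mixed} give $(\nabla_XT)(X,Y,Y)=(\nabla_YT)(Y,X,X)=0$, while \eqref{gauss} gives $R(X,Y,Y,X)=\mu\sigma=\lambda$. Therefore
\[
\lan(\nabla^2_{XX}W)Y,Y\ran-\lan(\nabla^2_{YY}W)X,X\ran=\lan[R(X,Y),W]X,Y\ran=(\sigma-\mu)\lambda .
\]
Sum over orthonormal bases of $K_\mu$ and $K_\sigma$. The left-hand side adds up to zero, so $rs(\sigma-\mu)\lambda=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:neg}
Let $\phi$ be a generalised Killing spinor on a closed Einstein manifold $M^n$, $n\geq3$, of negative scalar curvature. Then its holonomy algebra annihilates no non-zero vector. In particular, no such spinor exists if $n=4$ or $n=8$.
\end{thm}
\begin{proof}
Suppose $U_0\neq0$. It defines a flat parallel subbundle over the universal cover, which is invariant under deck transformations and so descends to $M$. There is a point where $\nu$ lies in this subbundle. This is obvious if the subbundle is all of $V$, and otherwise follows from Lemma \ref{lem:angle}(3). Extending $\nu$ from that point to a local parallel section contradicts Lemma \ref{lem:local}.

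For the last statement, note that neither $5$ nor $9$ is a sum of dimensions from the table of Proposition \ref{prop:hol}. So $U_0\neq0$ when $n=4$ or $n=8$.
\end{proof}

\begin{NB}
In even dimensions $n\geq10$ and for negative scalar curvature, the theorem leaves open only the holonomy algebras with $U_0=0$, and these have a factor $\g_2$. For zero scalar curvature a generalised Killing spinor need not be parallel. The product of a closed plane curve with a flat torus is a flat hypersurface of $\R^2\times T^{n-1}$ whose Weingarten map is not zero.
\end{NB}

\end{document}
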